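\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\Orb}{\mathcal{O}rb}
\newcommand{\cOrb}{\overline{\mathcal{O}rb}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}

\title[Orbit-unicellular perturbations of the identity]
{On orbit-unicellular perturbations of the identity on Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grivaux and Roginskaya constructed a Hilbert space operator whose orbit
closures form a chain of linear subspaces, and whose non-hypercyclic
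vectors therefore form a Gauss null set. We give a short proof of their
theorem, over the real and the complex field, in which Read's
construction is replaced by a Baire category argument: $I+Q$ has these
properties for a typical $Q$ of norm less than $1$ in the closure of the
finite rank nilpotent operators. The same operators fail to be
orbit-reflexive.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a separable infinite-dimensional Hilbert space over $\K=\R$ or
$\C$, and let $T$ be a bounded operator on $H$. Two closed invariant sets
are attached to each vector $x\in H$: the closure $\cOrb(x,T)$ of its
\emph{orbit} $\Orb(x,T)=\{T^nx\,;\ n\ge0\}$, and the closure $M_x$ of the
subspace $\{p(T)x\,;\ p\in\K[\zeta]\}$. One calls $x$ \emph{hypercyclic}
when $\cOrb(x,T)=H$. The set of such vectors is written $HC(T)$, and $T$
is hypercyclic when this set is non-empty.

\smallskip
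A hypercyclic operator always has a meagre set $HC(T)^c$ of
non-hypercyclic vectors, and one may ask how much smaller this set can
be. On $\ell_1$ it can be $\{0\}$, as Read showed in \cite{R}. On a
Hilbert space, Preiss made it $\sigma$-porous (see \cite{BMM}) and asked
whether it can be Haar null. Grivaux and Roginskaya \cite{GR} answered
this question by building an operator whose orbit closures are subspaces
and are totally ordered by inclusion. Their proof, which they developed
further in \cite{GR3}, adapts Read's inductive construction, with its two
``fans'' of working intervals and its hierarchy of rapidly growing
constants.

\smallskip
The purpose of this paper is to prove their theorem in a few pages, using
only linear algebra, elementary function theory and Baire's theorem. Let
$\NN$ be the set of operators of norm less than $1$ on $H$ which are norm
limits of finite rank nilpotent operators. With the norm topology, $\NN$
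is a non-empty open subset of a complete metric space, hence a Baire
space. We say that a property holds for a \emph{typical} $Q\in\NN$ if it
holds on a dense $G_\delta$ subset of $\NN$. Sections \ref{sec2} and
\ref{sec3} establish the following.

\begin{theorem}\label{th1}
For a typical $Q\in\NN$, the operator $T=I+Q$ satisfies $\cOrb(x,T)=M_x$
for all $x\in H$.
\end{theorem}

The next statement contains the answer to Preiss's question. A Borel set
is \emph{Gauss null} if it is negligible for all non-degenerate Gaussian
measures, and \emph{Haar null} if all its translates are negligible for
some Borel probability measure.

\begin{theorem}\label{th2}
For a typical $Q\in\NN$, the operator $T=I+Q$ is hypercyclic and
$HC(T)^c$ is the union of countably many proper closed subspaces of $H$.
This set is thus Gauss null, Haar null and $\sigma$-porous.
\end{theorem}

As in \cite{GR}, it comes from an order property of the orbits, called
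there \emph{orbit-unicellularity}. Both results are proved in Section
\ref{sec4}.

\begin{theorem}\label{th3}
For a typical $Q\in\NN$, the sets $\cOrb(x,T)$, $x\in H$, associated with
$T=I+Q$ are totally ordered by inclusion, and every closed invariant
subspace of $T$ is one of these sets.
\end{theorem}

An operator $T$ is \emph{orbit-reflexive} \cite{HNRR} if every bounded
operator $A$ with $Ax\in\cOrb(x,T)$ for all $x$ lies in the strong
closure of $\{T^n\,;\ n\ge0\}$. Hilbert space operators without this
property were found in \cite{GR}, by altering the construction, and
independently in \cite{MV}. We observe in Section \ref{sec5} that no
alteration is necessary.

\begin{theorem}\label{th4}
For a typical $Q\in\NN$, the operator $I+Q$ is not orbit-reflexive.
\end{theorem}

These four conclusions hold simultaneously for a typical $Q$, so we
recover Theorems 1.1, 1.2, 1.3 and 1.5 of \cite{GR} with a single
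operator. In addition $T-I$ is compact and may be taken of arbitrarily
small norm. In particular $T$ is invertible, which the operators of
\cite{GR} are not (see \cite{GR2}).

\smallskip
The simplification has two sources. First, $Q$ is compact. A comparison
between $Qx$ and $Qy$ which is uniform over the unit ball is then an open
condition on $Q$, and it is satisfied by any Jordan block; this does the
work of the (b)-fan of \cite{GR}. Second, the equation
$(1+\zeta)^n=p(\zeta)$ has many roots close to $0$ when $n$ is large and
$p(0)\neq0$. A Jordan block is therefore close to a matrix $B$ with
$(I+B)^n=p(B)$, and a rank one coupling with a shift brings us back to
nilpotent operators; this does the work of the (c)-fan.

\smallskip
Several ideas are borrowed. Approximating polynomials in $T$ by a bounded
sequence of powers, and ordering vectors by means of a nilpotent block,
are the strategy of \cite{R} and \cite{GR}. The passage from Theorem
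\ref{th3} to Theorem \ref{th2} is the one in \cite[Section 5.2]{GR},
itself modelled on a classical argument for unicellular operators
\cite{RR}. The Baire category setting is Shkarin's, who proved in
\cite{S1} that $I+Q$ is hypercyclic for a typical $Q$ in the closure of
the finite rank nilpotent operators; he also constructed in \cite{S2} a
Banach algebra in which a sequence $((1+a)^na)_{n}$ is dense. Herrero
\cite{H} showed that compact quasinilpotent operators are limits of
operators similar to the Volterra operator, which is unicellular. Lemma
\ref{lem-shift} is an explicit instance of a principle from the theory of
limits of nilpotent operators \cite{AFV}, namely that eigenvalues can be
absorbed into a connected spectrum. Its proof uses a holomorphic field of
eigenvectors in the manner of \cite{GS}. None of these results is needed
in our proofs.

\smallskip
Let us also situate the paper with respect to recent work, for which we
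rely on the account in \cite{BCNV}. A Hilbert space operator without
non-trivial closed invariant subspaces has been obtained in \cite{C} from
a tower of coupled nilpotent blocks, and \cite{BCNV} announces an
operator without non-trivial closed invariant subsets. The latter would
satisfy the conclusions of the four theorems above, with $HC(T)^c=\{0\}$.
Our argument is independent of these constructions and does not give that
stronger statement: on a complex space, $I+Q$ has non-trivial invariant
subspaces because $Q$ is compact \cite{AS}.

\section{Turning polynomials into powers: the role of the Jordan blocks}
\label{sec2}

We fix an orthonormal basis $(e_i)_{i\ge1}$ of $H$. Inner products are
linear in the first variable, and when $\K=\R$ the spectrum $\sigma(B)$
is that of the complexification of $B$. We write $|p|$ for the sum of the
moduli of the coefficients of a polynomial $p$, so that $\|p(B)\|\le|p|$
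whenever $\|B\|\le1$. For $p\in\K[\zeta]$ and $k\ge1$, let $\UU_{p,k}$ be
the set of those $Q\in\NN$ for which some $n\ge1$ satisfies
\begin{equation}\label{eqU}
\|(I+Q)^n\|<|p|+2\qquad\text{and}\qquad
\max_{i\le k}\|(I+Q)^ne_i-p(Q)e_i\|<\frac1k .
\end{equation}
This set is open in $\NN$. Theorem \ref{th1} rests on the next
proposition, whose proof will be completed in Section \ref{sec3}.

\begin{proposition}\label{prop-dense}
If $p(0)\ne0$, then $\UU_{p,k}$ is dense in $\NN$ for every $k\ge1$.
\end{proposition}

\subsection{Density of the blocks}
Let $E\subseteq H$ be a subspace of finite dimension $d\ge1$. We call $Q$
a \emph{block on $E$} if $Q$ vanishes on $E^\perp$, $Q^d=0$, and $E$ has
a basis of the form $v,Qv,\dots,Q^{d-1}v$.

\begin{fact}\label{fact-blocks}
Let $k\ge1$. Every element of $\NN$ is a limit of blocks of norm less
than $1$ on even-dimensional subspaces containing $e_1,\dots,e_k$.
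\end{fact}

\begin{proof}
It is enough to approximate a finite rank nilpotent $Q\in\NN$. Take a
subspace $E$ of even dimension $d$ containing $e_1,\dots,e_k$ and the
ranges of $Q$ and $Q^*$. Then $Q$ vanishes on $E^\perp$, and the matrix
of $Q|_E$ is strictly lower triangular in a suitable basis. An
arbitrarily small perturbation makes all the entries just below the
diagonal non-zero. The result is a block, with $v$ the first basis vector.
\end{proof}

\subsection{Solving the equation $(I+B)^n=p(B)$}

\begin{lemma}\label{lem-roots}
Let $Q$ be a block on a subspace $E$ of even dimension $d$. Let
$p\in\K[\zeta]$ with $p(0)\ne0$, let $c>\log|p(0)|$ and let $\eta>0$.
There are operators $B_n$ on $E$, defined for large $n$ and tending to
$Q|_E$, such that $B_n$ has a cyclic vector,
\[
(I+B_n)^n=p(B_n)\qquad\text{and}\qquad
\sigma(B_n)\subseteq\{\lambda\ne0\,;\ |\lambda+\eta|<\eta+c/n\}.
\]
\end{lemma}

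\begin{proof}
Choose $d$ distinct non-real solutions $w_1,\dots,w_d$ of $e^w=p(0)$. The
polynomials $(1+w/n)^n-p(w/n)$ tend to $e^w-p(0)$ locally uniformly on
$\C$, so by Hurwitz's theorem they have zeros $w_{i,n}$ with
$w_{i,n}\to w_i$ for $1\le i\le d$. If $\K=\R$ we make these choices in
conjugate pairs, which is possible since $d$ is even. For large $n$ the
numbers $w_{i,n}/n$ are distinct and non-zero. Hence
\[
m_n(\zeta)=\prod_{i=1}^d\Bigl(\zeta-\frac{w_{i,n}}n\Bigr)\in\K[\zeta]
\]
divides $(1+\zeta)^n-p(\zeta)$. Let $B_n$ be the operator whose matrix in
the basis $v,Qv,\dots,Q^{d-1}v$ is the companion matrix of $m_n$. Then
$v$ is cyclic for $B_n$, and $m_n(B_n)=0$ gives $(I+B_n)^n=p(B_n)$. Since
$m_n\to\zeta^d$ coefficientwise, $B_n\to Q|_E$. Finally the eigenvalues
of $B_n$ are the numbers $w_{i,n}/n$, and
\[
\Bigl|\eta+\frac{w_{i,n}}n\Bigr|
=\eta+\frac{\operatorname{Re}w_i}n+o\Bigl(\frac1n\Bigr)
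=\eta+\frac{\log|p(0)|}n+o\Bigl(\frac1n\Bigr)<\eta+\frac cn
\]
for large $n$.
\end{proof}

\section{Back to nilpotent operators: proof of Theorem \ref{th1}}
\label{sec3}

The operators $B_n$ are not nilpotent. To remedy this we use the space
$E^\perp$, on which nothing has happened so far. Let $(g_i)_{i\ge0}$ be
an orthonormal basis of $E^\perp$ and $S$ the backward shift on it:
$Sg_0=0$ and $Sg_{i+1}=g_i$.

\begin{lemma}\label{lem-shift}
Let $0<\eta<r$ and $\Delta=\{\lambda\in\C\,;\ |\lambda+\eta|<r\}$. Let
$B$ be an operator on $E$ with a cyclic vector $v$ and with
$\sigma(B)\subseteq\Delta\setminus\{0\}$. For $\delta>0$, define on
$H=E\oplus E^\perp$
\[
W=\bigl(B\oplus(rS-\eta I)\bigr)+\delta\,\langle\,\cdot\,,g_0\rangle\,v .
\]
Then $W$ has an increasing sequence $(F_j)$ of finite-dimensional
invariant subspaces, with dense union, on each of which it is nilpotent.
\end{lemma}

\begin{proof}
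For $\lambda\in\Delta$, the vector
$g(\lambda)=\sum_{i\ge0}\bigl(\frac{\lambda+\eta}r\bigr)^ig_i$ satisfies
$(rS-\eta I)g(\lambda)=\lambda g(\lambda)$ and
$\langle g(\lambda),g_0\rangle=1$; when $\K=\R$ we compute in the
complexification of $H$. Hence the holomorphic function
\[
u(\lambda)=\delta(\lambda I-B)^{-1}v+g(\lambda),
\qquad\lambda\in\Delta\setminus\sigma(B),
\]
satisfies $Wu(\lambda)=\lambda u(\lambda)$. Write
$u(\lambda)=\sum_{j\ge0}\lambda^ju_j$ near $0$. The vectors $u_j$ lie in
$H$ in the real case too, as $u(\lambda)\in H$ for small real $\lambda$.
Comparing coefficients gives $Wu_0=0$ and $Wu_{j+1}=u_j$. So
$F_j=\spn[u_0,\dots,u_j]$ is invariant and $W$ is nilpotent on it.

Suppose that $h=h'+h''$, with $h'\in E$ and $h''\in E^\perp$, is
orthogonal to every $u_j$. Since $\Delta\setminus\sigma(B)$ is connected,
$\langle u(\lambda),h\rangle=0$ throughout this set, that is
\[
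\delta\,\langle(\lambda I-B)^{-1}v,h'\rangle=-\langle g(\lambda),h''\rangle .
\]
The left-hand side is a rational function which vanishes at infinity and
has no pole outside $\Delta$. The right-hand side is holomorphic in
$\Delta$. Both are therefore identically zero. Expanding the first at
infinity and the second at $-\eta$, we find
$\langle B^iv,h'\rangle=\langle g_i,h''\rangle=0$ for all $i\ge0$. As $v$
is cyclic, $h=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-dense}]
Let $Q\in\NN$ be a block on an even-dimensional subspace $E$ containing
$e_1,\dots,e_k$, and let $0<3\eta<1-\|Q\|$. By Fact \ref{fact-blocks}, it
suffices to find an element of $\UU_{p,k}$ within $3\eta$ of $Q$.

\smallskip
$\bullet$ Apply Lemma \ref{lem-roots} with $c=\log(1+|p|)$, and fix $n$
so large that $\|B_n-Q|_E\|<3\eta$ and $c/n<\eta$. Then $\|B_n\|<1$, so
$\|(I+B_n)^n\|=\|p(B_n)\|\le|p|$. Put $r=\eta+c/n$ and $R=rS-\eta I$. We
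have $\|R\|<3\eta$ and
\[
\|(I+R)^n\|\le(1-\eta+r)^n=(1+c/n)^n\le1+|p| .
\]
Since $(I+B_n)^ne_i=p(B_n)e_i$ for $i\le k$, the operator $W=B_n\oplus R$
satisfies
\begin{equation}\label{eqW}
\|W-Q\|<3\eta,\quad\ \|(I+W)^n\|<|p|+2,\quad\
\max_{i\le k}\|(I+W)^ne_i-p(W)e_i\|<\frac1k .
\end{equation}
These inequalities are strict. They therefore remain true for the
operator $W$ of Lemma \ref{lem-shift}, with $B=B_n$ and $\delta$ small
enough. From now on $W$ denotes this operator.

\smallskip
$\bullet$ Let $\pi_j$ be the orthogonal projection onto $F_j$, so that
$\pi_j\to I$ strongly, and set $Q_j=W\pi_j$. Relative to
$H=F_j\oplus F_j^\perp$ we have $Q_j=W|_{F_j}\oplus0$. Thus $Q_j$ is
nilpotent of finite rank, and
\[
\|(I+Q_j)^n\|\le\max\bigl(\|(I+W)^n\|,1\bigr)<|p|+2 .
\]
The sequence $(Q_j)$ is bounded and tends strongly to $W$, so
$f(Q_j)\to f(W)$ strongly for every polynomial $f$. Hence $Q_j$ satisfies
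the last inequality of \eqref{eqW} for large $j$. Finally
\[
\|Q_j-Q\|\le\|(W-Q)\pi_j\|+\|Q(I-\pi_j)\|\le\|W-Q\|+\|(I-\pi_j)Q^*\| ,
\]
and the last term tends to $0$ because $Q^*$ has finite rank. For large
$j$ we obtain $\|Q_j-Q\|<3\eta$. In particular $\|Q_j\|<1$, and
$Q_j\in\UU_{p,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\mathcal P$ be the countable set of polynomials $p\in\K[\zeta]$ with
$p(0)\ne0$ whose coefficients have rational real and imaginary parts. By
Proposition \ref{prop-dense}, a typical $Q$ belongs to $\UU_{p,k}$ for
all $p\in\mathcal P$ and $k\ge1$. For such a $Q$ and any
$p\in\mathcal P$, \eqref{eqU} provides a bounded sequence of powers of
$T=I+Q$ which converges to $p(Q)$ on each $e_i$, and hence strongly. So
$p(Q)x\in\cOrb(x,T)$ for every $x\in H$. Since $T$ and $Q$ generate the
same unital algebra, the vectors $p(Q)x$, $p\in\mathcal P$, are dense in
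$M_x$. Thus $\cOrb(x,T)=M_x$.
\end{proof}

\section{Comparing the orbits: proofs of Theorems \ref{th2} and \ref{th3}}
\label{sec4}

We keep the notation $M_x$ for the closed subspace generated by $x$ under
$Q$, or equivalently under $T=I+Q$. Note that $y\in M_x$ implies
$M_y\subseteq M_x$.

\begin{proposition}\label{prop-order}
For a typical $Q\in\NN$ and all $x,y\in H$, we have $Qy\in M_x$ or
$Qx\in M_y$.
\end{proposition}

\begin{proof}
For a non-empty finite set $F$ of polynomials, put
\[
\rho_F(Q)=\sup_{\|x\|,\|y\|\le1}\ \min_{q\in F}\
\min\bigl(\|q(Q)Qx-Qy\|,\ \|q(Q)Qy-Qx\|\bigr).
\]
This is a norm-continuous function of $Q$, so the set $\VV_k$ of those
$Q\in\NN$ with $\rho_F(Q)<1/k$ for some $F$ is open.

Let $Q\in\NN$ be a block on $E$. Each $u\in E$ can be written as
$Q^if(Q)v$ with $i\ge0$ and $f(0)\ne0$. The inverse of $f(Q)|_E$ is a
polynomial in $Q|_E$, so $\{q(Q)u\,;\ q\in\K[\zeta]\}=Q^iE$. These
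subspaces are nested. Hence the open sets
\[
\Bigl\{(u,u')\,;\ \min\bigl(\|q(Q)u-u'\|,\ \|q(Q)u'-u\|\bigr)
<\frac1{2k}\Bigr\},\qquad q\in\K[\zeta],
\]
cover $E\times E$. Finitely many of them cover the compact set
$\{(u,u')\in E\times E\,;\ \|u\|,\|u'\|\le1\}$, which contains all pairs
$(Qx,Qy)$ with $\|x\|,\|y\|\le1$. So $Q\in\VV_k$, and $\VV_k$ is dense by
Fact \ref{fact-blocks}.

A typical $Q$ thus lies in every $\VV_k$. Then
$\min(\dist(Qy,M_x),\dist(Qx,M_y))=0$ for $x,y$ in the unit ball, and by
homogeneity for all $x,y$.
\end{proof}

For the rest of the paper, $Q$ is any element of $\NN$ satisfying the
conclusions of both Theorem \ref{th1} and Proposition \ref{prop-order}.

\subsection{Proof of Theorem \ref{th3}}
Let $y\in H$. For every $n$, the polynomial $(1+\zeta)^n-1$ is divisible
by $\zeta$, so $T^ny-y\in M_{Qy}$. Since $2y\in M_y=\cOrb(y,T)$, it
follows that $y\in M_{Qy}$. Consequently $Qy\in M_x$ implies
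$M_y\subseteq M_x$. By Proposition \ref{prop-order}, the sets
$M_x=\cOrb(x,T)$ are totally ordered.

Now let $M\ne\{0\}$ be a closed invariant subspace, and let
$Z=\{x\in M\,;\ M_x\ne M\}$. We claim that $Z$ is a countable union of
proper closed subspaces of $M$. For each $x\in Z$ we have
$M_x\subseteq Z$, and if equality holds for some $x\in Z$ there is
nothing to prove. Otherwise, take a dense sequence $(x_i)$ in $Z$. Given
$x\in Z$, the closed set $M_x\subsetneq Z$ misses some $x_i$, and the
total order forces $M_x\subseteq M_{x_i}$. Hence $Z=\bigcup_iM_{x_i}$,
which proves the claim. By Baire's theorem $Z\ne M$, so $M=\cOrb(x,T)$
for some $x$. \qed

\subsection{Proof of Theorem \ref{th2}}
For $M=H$ the set $Z$ above is $HC(T)^c$. So $T$ is hypercyclic, and
$HC(T)^c$ is a countable union of proper closed subspaces. Let $L$ be
such a subspace and $h$ a unit vector orthogonal to it. Under a
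non-degenerate Gaussian measure the law of $\langle\,\cdot\,,h\rangle$
has no atom, so every translate of $L$ is negligible. Moreover, for
$x\in L$ and $t>0$, the open ball of centre $x+th$ and radius $t$ misses
$L$, so $L$ is porous. The last assertion of the theorem follows. \qed

\section{Failure of orbit-reflexivity: proof of Theorem \ref{th4}}
\label{sec5}

There is a rank one operator $A$ such that $Ax\in M_x=\cOrb(x,T)$ for all
$x$. Indeed, if $M_u=H$ for all $u\ne0$, any rank one operator will do.
If not, choose $u\ne0$ with $M_u\ne H$ and $h\ne0$ orthogonal to $M_u$,
and let $A=\langle\,\cdot\,,h\rangle u$. For $x\in M_u$ we have $Ax=0$,
while for $x\notin M_u$ Theorem \ref{th3} gives
$Ax\in M_u\subseteq M_x$.

If $A$ were in the strong closure of the powers of $T$, it would commute
with $T$, and its range would be spanned by a vector $u\ne0$ with
$Tu=\lambda u$. The equality $\cOrb(u,T)=M_u$ would then make
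$\{\lambda^n\,;\ n\ge0\}$ dense in $\K$, which is impossible. So $T$ is
not orbit-reflexive. \qed

\end{document}
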